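\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{H_{\alpha,V}}
\newcommand{\IDS}{N_{\alpha,V}}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[The Sturmian dry ten Martini problem]{A short solution of the dry ten Martini problem\\ for Sturmian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Band, Beckus and Loewy that a Sturmian Hamiltonian with non-zero coupling has an open gap for every admissible label. The transfer matrices are lifted to homeomorphisms of the real line. At a closed gap their recursion would be a Euclidean algorithm with ever smaller remainders, and this is impossible because the recursion preserves their commutator.
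\end{abstract}

\maketitle

\section{Introduction and main results}

Given an irrational frequency $\alpha\in[0,1]$ and a coupling constant $V\in\R$, the \emph{Sturmian Hamiltonian} $\Ham$ acts on $\ell^2(\Z)$ by
\[
(\Ham\psi)(n):=\psi(n+1)+\psi(n-1)+V\omega(n)\psi(n),
\qquad \omega(n):=\chi_{[1-\alpha,1)}(n\alpha\bmod 1).
\]
Write $\Ham|_{[a,b]}$ for its restriction to the sites $a,\dots,b$. Its \emph{integrated density of states} (IDS) is
\begin{equation}\label{eq:IDS}
\IDS(E):=\lim_{n\to\infty}\frac1n\,\#\bigl\{\text{eigenvalues of }\Ham|_{[0,n-1]}\text{ in }(-\infty,E]\bigr\}.
\end{equation}
By the general theory of ergodic operators \cite{DF22}, the limit exists for every $E\in\R$ and has the following properties.
\begin{enumerate}[label=(IDS\arabic*),leftmargin=*]
\item\label{IDS1} $\IDS$ is continuous and non-decreasing. It equals $0$ below the spectrum $\sigma(\Ham)$ and $1$ above it.
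\item\label{IDS2} $\IDS$ is constant near $E$ exactly when $E\notin\sigma(\Ham)$.
\end{enumerate}
A \emph{gap} is a component of $\R\setminus\sigma(\Ham)$, and its \emph{label} is the value of $\IDS$ on it. Our purpose is a short proof of the following theorem of Band, Beckus and Loewy \cite{BBL24}.

\begin{thm}[All gaps are open]\label{thm:main}
Let $\alpha\in[0,1]\setminus\Q$ and $V\in\R\setminus\{0\}$. Then
\begin{equation}\label{eq:main}
\{\IDS(E):E\in\R\setminus\sigma(\Ham)\}=\{l\alpha\bmod 1:l\in\Z\}\cup\{1\}.
\end{equation}
\end{thm}

After recalling the history of the problem, we state two auxiliary theorems and deduce Theorem~\ref{thm:main} from them.

\subsection{The dry ten Martini problem}

The problem goes back to a question of Kac about the almost Mathieu operator and owes its name to Simon \cite{Sim82}. The ten Martini problem asks for Cantor spectrum. Its dry version asks that every label allowed by gap labelling belong to an open gap. For the almost Mathieu operator, the former was settled by Avila and Jitomirskaya \cite{AJ09}, and the latter, at non-critical coupling, by Avila, You and Zhou \cite{AYZ23}. References to more recent progress can be found in \cite{JS26}.

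For Sturmian Hamiltonians, Cantor spectrum was established in \cite{Sut89,BIST89}. The gap labelling theorem \cite{BBG92,DF23} states that
\begin{equation}\label{eq:GLT}
\IDS(E)\in\Z+\alpha\Z\qquad\text{for all }E\in\R\setminus\sigma(\Ham),
\end{equation}
which is the inclusion ``$\subseteq$'' in \eqref{eq:main}. The problem lies in the opposite inclusion. Raymond proved it for $V>4$ \cite{Ray95,BBBRT24}. At small coupling it was obtained by Damanik and Gorodetski \cite{DG11} for the golden mean, and by Mei \cite{Mei14} for eventually periodic continued fractions. Damanik, Gorodetski and Yessen \cite{DGY16} treated the golden mean at all couplings.

The general case is due to Band, Beckus and Loewy, whose proof is the only one known to us. They extend Raymond's classification of the bands of the periodic approximants to all $V\ne0$ \cite{BBL26}. They then identify the spectrum with the boundary of a tree, and use this to carry Raymond's gaps from $V>4$ to arbitrary coupling \cite{BBL24}. The proof below uses none of these results. It works at the given coupling and near a single energy.

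\subsection{The transfer matrices and their lifts}

Let $c_1,c_2,\ldots\in\N=\{1,2,\dots\}$ be the continued fraction digits of $\alpha$. The convergents $p_k/q_k\to\alpha$ are given by $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(0,1)$ and
\begin{equation}\label{eq:pq}
(p_k,q_k)=(p_{k-2},q_{k-2})+c_k\,(p_{k-1},q_{k-1}),\qquad k\ge1.
\end{equation}
The transfer matrices of the periodic approximants obey the parallel recursion
\[
M_{-1}=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\qquad
M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
M_k=M_{k-2}M_{k-1}^{c_k},
\]
see \cite{KKT83,BIST89}. We shall keep track of how far these matrices turn the lines through the origin.

For $\theta\in\R$, let $\ell(\theta)\subseteq\R^2$ be the line spanned by $(\cos\pi\theta,-\sin\pi\theta)^{\top}$. Two angles give the same line exactly when they differ by an integer. A \emph{lift} of $M\in\mathrm{SL}(2,\R)$ is an increasing homeomorphism $F$ of $\R$ such that
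\[
M\ell(\theta)=\ell(F(\theta))\quad\text{and}\quad F(\theta+1)=F(\theta)+1\qquad\text{for all }\theta\in\R.
\]
Products and powers of maps will always mean compositions. Products and inverses of lifts are lifts of the corresponding products and inverses of matrices. Adding an integer to a lift of $M$ gives another lift of $M$.

Let $(S_t)_{t\in\R}$ be the flow of the differential equation $\dot\theta=\pi^{-1}\sin^2\pi\theta$. It fixes the integers, and
\begin{equation}\label{eq:shear}
S_t(\theta)=j+\tfrac1\pi\arccot(\cot\pi\theta-t)\qquad\text{for }\theta\in(j,j+1),\ j\in\Z,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. Hence $S_t$ is a lift of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and
\[
T_t(\theta):=S_t\bigl(\theta+\tfrac12\bigr)\quad\text{is a lift of}\quad
\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.
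\]

\begin{defn}\label{def:F}
For $E\in\R$, the \emph{lifted transfer matrices} are
\[
F_{-1,E}:=S_{-V},\qquad F_{0,E}:=T_E,\qquad F_{k,E}:=F_{k-2,E}\,F_{k-1,E}^{c_k}\quad(k\ge1).
\]
\end{defn}

Thus $F_{k,E}$ is a lift of $M_k$, and $F_{k,E}(\theta)$ is jointly continuous in $(E,\theta)$.

\subsection{Connecting the lifts with the gaps and proving Theorem~\ref{thm:main}}

The first auxiliary theorem is a form of the classical fact that the IDS is a rotation number.

\begin{thm}\label{thm:rotation}
For all $E,\theta\in\R$ we have $\lim_{k\to\infty}F_{k,E}(\theta)/q_k=\IDS(E)$.
\end{thm}

The second one involves no spectral theory. We write $[f,g]:=fgf^{-1}g^{-1}$.

\begin{thm}[A common direction]\label{thm:direction}
Let $f_{-1},f_0$ be increasing homeomorphisms of $\R$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{hypA} $f_{-1}$ and $f_0$ have no common fixed point,
\item\label{hypB} $[f_{-1},f_0]$ has only finitely many fixed points in each bounded interval.
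\end{enumerate}
Let $c_1,c_2,\ldots\in\N$ and
\begin{equation}\label{eq:rec}
f_k:=f_{k-2}f_{k-1}^{c_k},\qquad k\ge1.
\end{equation}
Then there are $k\ge0$ and $\theta\in\R$ such that $f_{k-1}(\theta)$ and $f_k(\theta)$ are both strictly larger than $\theta$ or both strictly smaller than $\theta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two unbounded gaps have the labels $0$ and $1$. In view of \eqref{eq:GLT}, it remains to show that each $\lambda=l\alpha+m\in(0,1)$ with $l,m\in\Z$ is the label of a gap. We adapt the lifts to $\lambda$ by setting
\[
f_{k,E}:=F_{k,E}-(lp_k+mq_k),\qquad k\ge-1.
\]
Lifts commute with integer translations, so by \eqref{eq:pq} these maps satisfy \eqref{eq:rec}. Theorem~\ref{thm:rotation} gives
\begin{equation}\label{eq:drift}
\lim_{j\to\infty}\frac{f_{j,E}(\theta)}{q_j}=\IDS(E)-\lambda\qquad\text{for all }E,\theta\in\R.
\end{equation}

By \ref{IDS1} there is an $E_0$ with $\IDS(E_0)=\lambda$. We check the hypotheses of Theorem~\ref{thm:direction} for $f_{-1,E_0}$ and $f_{0,E_0}$, noting that a fixed point of a lift yields an invariant line of the matrix. Since $V\neq0$, the only invariant line of $M_{-1}$ is the horizontal line $\ell(0)$. The line $M_0\ell(0)$ is spanned by $(E_0,1)^{\top}$ and is not horizontal. This gives \ref{hypA}. The matrix $[M_{-1},M_0]$ sends $M_0\ell(0)$ to $M_{-1}M_0\ell(0)\ne M_0\ell(0)$. It is therefore not scalar and has at most two invariant lines. This gives \ref{hypB}.

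Let $k$ and $\theta$ be as in Theorem~\ref{thm:direction}, and suppose first that
\[
f_{k-1,E}(\theta)>\theta\quad\text{and}\quad f_{k,E}(\theta)>\theta
\]
at $E=E_0$. By continuity, both inequalities hold at some $E<E_0$ as well. A composition of increasing maps that move $\theta$ to the right also moves $\theta$ to the right. So \eqref{eq:rec} gives $f_{j,E}(\theta)>\theta$ for all $j\ge k$, and \eqref{eq:drift} gives $\IDS(E)\ge\lambda$. By monotonicity, $\IDS=\lambda$ on $[E,E_0]$.

If both inequalities are reversed at $E_0$, they are also reversed at some $E>E_0$. The same argument gives $\IDS(E)\le\lambda$, so that $\IDS=\lambda$ on $[E_0,E]$. In either case \ref{IDS2} shows that $\lambda$ is the label of a gap.
\end{proof}

\subsection{A view of the proof and its sources}

The relation between the IDS and the rotation number goes back to Johnson and Moser \cite{JM82} and, on the lattice, to Delyon and Souillard \cite{DS83}. The view of gaps as mode locking, including locking on one side only, is developed by Avila, Bochi and Damanik \cite{ABD12}. The point $\theta$ above plays the role of the curves mapped strictly above or below themselves in the work of Bjerkl\"ov and J\"ager \cite{BJ09}.

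It is also classical that the recursion \eqref{eq:rec} preserves the commutator up to inversion. The trace of this commutator is the Fricke--Vogt invariant, up to an additive constant, and is central to the earlier work on the model, including \cite{BBL24}. Here we keep the commutator itself and compare it with the $f_k$ in the pointwise order. This comparison is modelled on the proof of H\"older's theorem that a group acting freely on the line is abelian, see \cite{Ghy01}. To our knowledge, Theorem~\ref{thm:direction} and its use to open gaps are new. The argument does not give the finer description of the bands and of the spectrum obtained in \cite{BBL24,BBL26}.

Theorem~\ref{thm:rotation} is proved in Section~\ref{sec:rotation} and Theorem~\ref{thm:direction} in Section~\ref{sec:direction}. For completeness, Appendix~\ref{app:GLT} recalls a proof of the known inclusion \eqref{eq:GLT}.

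\section{The lifts and their connection to the integrated density of states}\label{sec:rotation}

We need one textbook fact about Sturmian sequences, see \cite[Prop.~2.2.24]{Lot02} or \cite{BIST89}.

\begin{prop}[Standard words]\label{prop:words}
Define words in the letters $0,1$ by $s_0:=0$, $s_1:=0^{c_1-1}1$ and $s_k:=s_{k-1}^{c_k}s_{k-2}$ for $k\ge2$. Then $s_k=\omega(1)\omega(2)\cdots\omega(q_k)$ for all $k\ge1$.
\end{prop}

For a word $w=w_1\cdots w_n$ and for $n\in\N$, put
\[
\Phi_E(w):=T_{E-Vw_n}\cdots T_{E-Vw_1},\qquad
\theta_n(E):=\Phi_E\bigl(\omega(1)\cdots\omega(n)\bigr)(0).
\]

\begin{lem}[Sturm oscillation]\label{lem:Sturm}
The matrix $\Ham|_{[1,n]}$ has exactly $\lfloor\theta_n(E)+\frac12\rfloor$ eigenvalues in $(-\infty,E]$.
\end{lem}

\begin{proof}
Let $D_n:=\det(E-\Ham|_{[1,n]})$, with $D_0:=1$ and $D_{-1}:=0$. Then
\[
D_n=(E-V\omega(n))D_{n-1}-D_{n-2},
\]
so by induction $(D_n,D_{n-1})^{\top}$ spans $\ell(\theta_n(E))$. Hence $E$ is an eigenvalue if and only if $\theta_n(E)\in\frac12+\Z$. The eigenvalues are simple, since an eigenvector is determined by its first entry.

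The function $\theta_1(E)=\frac1\pi\arccot(V\omega(1)-E)$ is continuous, is strictly increasing, and tends to $0$ as $E\to-\infty$. These three properties pass from $\theta_{n-1}$ to
\[
\theta_n(E)=S_{E-V\omega(n)}\bigl(\theta_{n-1}(E)+\tfrac12\bigr).
\]
Indeed, $S_t(\theta)$ is continuous, strictly increasing in $\theta$ and non-decreasing in $t$, and by \eqref{eq:shear} it tends to $0$ as $(t,\theta)\to(-\infty,\frac12)$. Thus $\theta_n$ maps the eigenvalues in $(-\infty,E]$ bijectively onto $(\frac12+\Z)\cap(0,\theta_n(E)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
By interlacing, the eigenvalue counts of $\Ham|_{[1,n]}$ and $\Ham|_{[0,n]}$ differ by at most one. So $\theta_n(E)/n\to\IDS(E)$ by \eqref{eq:IDS} and Lemma~\ref{lem:Sturm}. Every lift $F$ satisfies $|F(\theta)-F(0)|\le|\theta|+1$, and therefore
\begin{equation}\label{eq:rotation}
\lim_{n\to\infty}\frac1n\,\Phi_E\bigl(\omega(1)\cdots\omega(n)\bigr)(\theta)=\IDS(E)\qquad\text{for all }\theta\in\R.
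\end{equation}
We have $\Phi_E(s_0)=F_{0,E}$ and $\Phi_E(s_1)=T_{E-V}T_E^{c_1-1}=S_{-V}T_E^{c_1}=F_{1,E}$. Since $\Phi_E(uw)=\Phi_E(w)\Phi_E(u)$, induction gives $\Phi_E(s_k)=F_{k,E}$ for all $k\ge0$. By Proposition~\ref{prop:words}, the theorem is \eqref{eq:rotation} along $n=q_k$.
\end{proof}

\section{Proof of the existence of a common direction (Theorem~\ref{thm:direction})}\label{sec:direction}

For increasing homeomorphisms of $\R$, write $f\le g$ if $f(\theta)\le g(\theta)$ for all $\theta$. Such inequalities can be multiplied: $f\le g$ and $\tilde f\le\tilde g$ imply $f\tilde f\le g\tilde g$. In particular, $f\le\id$ is equivalent to $f^{-1}\ge\id$.

\begin{proof}[Proof of Theorem~\ref{thm:direction}]
Put $h:=[f_{-1},f_0]$. The identity $[fg^c,g]=[f,g]=[g,f]^{-1}$ and \eqref{eq:rec} show that
\begin{equation}\label{eq:comm}
[f_{k-1},f_k]\in\{h,h^{-1}\}\qquad\text{for all }k\ge0.
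\end{equation}
By \ref{hypB} we have $h\ne\id$, so no $f_k$ is the identity. Suppose that the theorem fails, that is,
\begin{equation}\label{eq:opposite}
\bigl(f_{k-1}(\theta)-\theta\bigr)\bigl(f_k(\theta)-\theta\bigr)\le0\qquad\text{for all }k\ge0,\ \theta\in\R.
\end{equation}

\smallskip
\noindent\underline{Step 1:} \emph{The maps $f_k$ lie alternately above and below the identity.}
If $f_{k-1}(\theta)=f_k(\theta)$, then \eqref{eq:opposite} forces both maps to fix $\theta$. Running \eqref{eq:rec} backwards, we find that $f_{-1}$ and $f_0$ fix $\theta$, contrary to \ref{hypA}. So the continuous function $f_k-f_{k-1}$ has no zero and hence has constant sign. Together with \eqref{eq:opposite}, this gives
\[
f_{k-1}\le\id\le f_k\qquad\text{or}\qquad f_k\le\id\le f_{k-1}.
\]
As no $f_k$ is the identity, the two cases alternate with $k$.

\smallskip
\noindent\underline{Step 2:} \emph{The recursion is a Euclidean algorithm.}
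Let $g_k$ be whichever of $f_k$ and $f_k^{-1}$ is $\ge\id$. By Step~1, the relation $f_{k+2}=f_kf_{k+1}^{c_{k+2}}$ reads
\[
g_k=g_{k+2}\,g_{k+1}^{c_{k+2}}\quad\text{if }f_k\ge\id,
\qquad\quad
g_k=g_{k+1}^{c_{k+2}}\,g_{k+2}\quad\text{if }f_k\le\id.
\]
All factors are $\ge\id$ and $c_{k+2}\ge1$, so $g_k\ge g_{k+1}$ for every $k$. Inserting $g_{k+1}\ge g_{k+2}$ into the same identities yields
\begin{equation}\label{eq:halving}
g_k\ge g_{k+2}^2\qquad\text{for every }k.
\end{equation}

\smallskip
\noindent\underline{Step 3:} \emph{Every $g_k$ dominates every power of $h$.}
By \eqref{eq:comm}, for each $i$ both $h$ and $h^{-1}$ are products of the four maps $g_i^{\pm1},g_{i+1}^{\pm1}$ in some order. Each of these is $\le g_i$, so $h^{\pm1}\le g_i^4$. Given $k\geq-1$ and $n\in\Z$, choose $j\in\N$ with $2^j\ge4|n|$. Applying \eqref{eq:halving} $j$ times, we obtain
\begin{equation}\label{eq:dominate}
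h^n\le g_{k+2j}^{4|n|}\le g_{k+2j}^{2^j}\le g_k.
\end{equation}

\smallskip
\noindent\underline{Step 4:} \emph{The contradiction.}
Let $y:=\inf_kg_k(0)\ge0$. By \ref{hypB} there is a $z>y$ such that $h$ has no fixed point in $(y,z]$. Let $t\in(y,z]$. One of $h$ and $h^{-1}$ moves $t$ to the right. The iterates of $t$ under this map increase, and they eventually exceed $z$, since otherwise they would converge to a fixed point in $(y,z]$. Hence \eqref{eq:dominate} gives $g_k(t)>z$ for all $k$. Letting $t\searrow y$, we get $g_k(y)\ge z$ for all $k$. But then \eqref{eq:halving} gives
\[
g_k(0)\ge g_{k+2}\bigl(g_{k+2}(0)\bigr)\ge g_{k+2}(y)\ge z\qquad\text{for all }k.
\]
Thus $y\ge z$, contradicting the choice of $z$.
\end{proof}

\begin{thebibliography}{BBBRT24}

\bibitem[ABD12]{ABD12} A.~Avila, J.~Bochi and D.~Damanik, \emph{Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators}, J. Eur. Math. Soc. \textbf{14} (2012), 61--106.

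\bibitem[AJ09]{AJ09} A.~Avila and S.~Jitomirskaya, \emph{The Ten Martini Problem}, Ann. of Math. \textbf{170} (2009), 303--342.

\bibitem[AYZ23]{AYZ23} A.~Avila, J.~You and Q.~Zhou, \emph{Dry Ten Martini Problem in the non-critical case}, arXiv:2306.16254.

\bibitem[BBBRT24]{BBBRT24} R.~Band, S.~Beckus, B.~Biber, L.~Raymond and Y.~Thomas, \emph{A review of a work by Raymond: Sturmian Hamiltonians with a large coupling constant -- periodic approximations and gap labels}, arXiv:2409.10920.

\bibitem[BBL24]{BBL24} R.~Band, S.~Beckus and R.~Loewy, \emph{The dry ten Martini problem for Sturmian Hamiltonians}, arXiv:2402.16703.

\bibitem[BBL26]{BBL26} R.~Band, S.~Beckus and R.~Loewy, \emph{Complete hierarchical structure of the spectral bands in the Kohmoto model}, arXiv:2607.06361.

\bibitem[BBG92]{BBG92} J.~Bellissard, A.~Bovier and J.-M.~Ghez, \emph{Gap labelling theorems for one-dimensional discrete Schr\"odinger operators}, Rev. Math. Phys. \textbf{4} (1992), 1--37.

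\bibitem[BIST89]{BIST89} J.~Bellissard, B.~Iochum, E.~Scoppola and D.~Testard, \emph{Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. \textbf{125} (1989), 527--543.

\bibitem[BJ09]{BJ09} K.~Bjerkl\"ov and T.~J\"ager, \emph{Rotation numbers for quasiperiodically forced circle maps -- mode-locking vs.\ strict monotonicity}, J. Amer. Math. Soc. \textbf{22} (2009), 353--362.

\bibitem[DF22]{DF22} D.~Damanik and J.~Fillman, \emph{One-dimensional ergodic Schr\"odinger operators I. General theory}, Grad. Stud. Math. 221, Amer. Math. Soc., 2022.

\bibitem[DF23]{DF23} D.~Damanik and J.~Fillman, \emph{Gap labelling for discrete one-dimensional ergodic Schr\"odinger operators}, arXiv:2203.03696.

\bibitem[DG11]{DG11} D.~Damanik and A.~Gorodetski, \emph{Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian}, Comm. Math. Phys. \textbf{305} (2011), 221--277.

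\bibitem[DGY16]{DGY16} D.~Damanik, A.~Gorodetski and W.~Yessen, \emph{The Fibonacci Hamiltonian}, Invent. Math. \textbf{206} (2016), 629--692.

\bibitem[DS83]{DS83} F.~Delyon and B.~Souillard, \emph{The rotation number for finite difference operators and its properties}, Comm. Math. Phys. \textbf{89} (1983), 415--426.

\bibitem[Ghy01]{Ghy01} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem[JS26]{JS26} S.~Jitomirskaya and T.~Stoiber, \emph{Large gaps and the ten martini problem for monotone quasiperiodic Schr\"odinger operators}, arXiv:2611.21544.

\bibitem[Joh86]{Joh86} R.~Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.

\bibitem[JM82]{JM82} R.~Johnson and J.~Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

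\bibitem[KKT83]{KKT83} M.~Kohmoto, L.~P.~Kadanoff and C.~Tang, \emph{Localization problem in one dimension: mapping and escape}, Phys. Rev. Lett. \textbf{50} (1983), 1870--1872.

\bibitem[Lot02]{Lot02} M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge Univ. Press, 2002.

\bibitem[Mei14]{Mei14} M.~Mei, \emph{Spectra of discrete Schr\"odinger operators with primitive invertible substitution potentials}, J. Math. Phys. \textbf{55} (2014), 082701.

\bibitem[Ray95]{Ray95} L.~Raymond, \emph{A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain}, preprint, 1995.

\bibitem[Sim82]{Sim82} B.~Simon, \emph{Almost periodic Schr\"odinger operators: a review}, Adv. in Appl. Math. \textbf{3} (1982), 463--490.

\bibitem[S\"ut89]{Sut89} A.~S\"ut\H{o}, \emph{Singular continuous spectrum on a Cantor set of zero Lebesgue measure for the Fibonacci Hamiltonian}, J. Stat. Phys. \textbf{56} (1989), 525--531.

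\end{thebibliography}

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Gap labelling via the lifts}\label{app:GLT}

We prove \eqref{eq:GLT} by Johnson's argument \cite{Joh86,DF23}, written in the present notation. Let $E\in\R$ have distance $d>0$ from $\sigma(\Ham)$. Let $(\tau\eta)(n):=\eta(n+1)$ be the shift on $\{0,1\}^{\Z}$, and let $\Omega$ be the closure of the orbit of $\omega$. For $\eta\in\Omega$, the operator $H_\eta$ with potential $V\eta$ is a strong limit of translates of $\Ham$, so $\|(H_\eta-E)\psi\|\ge d\|\psi\|$ for all $\psi$. Hence $G_\eta:=(H_\eta-E)^{-1}$ exists and has norm at most $1/d$. By the resolvent identity it is strongly continuous in $\eta$.

Consider the real solutions of $(H_\eta\psi)(n)=E\psi(n)$, $n\ge1$, that are square summable at $+\infty$. Let $L(\eta)$ be the space of their initial data $(\psi(1),\psi(0))^{\top}$. Constancy of the Wronskian gives $\dim L(\eta)\le1$. Both $G_\eta\delta_0$ and $G_\eta\delta_{-1}$ are such solutions, and their data cannot both vanish. Indeed, if $G_\eta\delta_0$ vanishes at $0$ and $1$, its equation at the site $0$ gives $1=(G_\eta\delta_0)(-1)=(G_\eta\delta_{-1})(0)$. So $L(\eta)$ is a line depending continuously on $\eta$. Since $\Omega$ is compact and totally disconnected, $L(\eta)=\ell(\xi(\eta))$ for some continuous $\xi:\Omega\to\R$.

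The transfer matrix at the site $1$ maps $L(\eta)$ to $L(\tau\eta)$. Therefore
\[
\varphi(\eta):=T_{E-V\eta(1)}\bigl(\xi(\eta)\bigr)-\xi(\tau\eta)
\]
is integer valued. Being continuous, it depends on finitely many coordinates of $\eta$. By the definition of $\omega$, it follows that $\varphi(\tau^j\omega)=u(j\alpha\bmod1)$ for an integer-valued step function $u$ on $[0,1)$ whose jumps lie in $\Z+\alpha\Z$. Iterating the definition of $\varphi$ gives
\[
\Phi_E\bigl(\omega(1)\cdots\omega(n)\bigr)\bigl(\xi(\omega)\bigr)=\xi(\tau^n\omega)+\sum_{j=0}^{n-1}u(j\alpha\bmod1).
\]
Divide by $n$ and let $n\to\infty$. As $\xi$ is bounded, \eqref{eq:rotation} and the equidistribution of $j\alpha\bmod1$ yield $\IDS(E)=\int_0^1u(x)\,dx\in\Z+\alpha\Z$.

\end{document}
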